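\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bC}{\mathbb{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}{Algorithm}

\begin{document}

\title{Optimal Quantum Algorithms\\ for Junta Testing with Small Error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-junta tester must tell Boolean functions of at most $k$ variables from functions that are $\eps$-far from all of these. Ambainis, Belovs, Regev and de~Wolf gave a quantum tester with $O(\sqrt{k/\eps}\log k)$ queries. Bao, Gao and Yao recently removed the logarithm and proved a matching lower bound for error probability $1/3$. We determine the quantum query complexity for \emph{every} error probability $\delta$. For $\eps\ge2^{-k/2}$ it is
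\[
\Theta\Bigl(\sqrt{k\log(1/\delta)/\eps}+\log(1/\delta)/\sqrt{\eps}\Bigr),
\]
and for smaller $\eps$ the same formula holds with $\log(2+\eps2^k)$ in place of $k$. The upper bound improves on what follows from earlier testers by a factor of up to $k^{1/4}$. It is based on a layered version of gapped group testing, many copies of which can share their queries. The lower bound also shows that a tester that never rejects a junta needs $\Omega(k/\sqrt\eps)$ queries when $\eps\ge2^{-k/2}$.
\end{abstract}

\section{Introduction}

\subsection{Quantum property testing}

A property tester reads a small part of a large object and decides whether the object has a given property or is far from having it. Because it reads so little, it is sometimes wrong. Its error probability is conventionally fixed at $1/3$, since a majority vote over $O(\log(1/\delta))$ runs lowers it to any $\delta$. However, a tester that serves as a subroutine, or is applied to many objects, does need a small $\delta$. The cost of the vote is then part of the cost of testing.

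Voting is not always optimal. Buhrman, Cleve, de~Wolf and Zalka~\cite{BCWZ} showed that searching $N$ items with error $\delta\ge2^{-N}$ takes $\Theta(\sqrt{N\log(1/\delta)})$ quantum queries, whereas repeating Grover's algorithm takes $\sqrt N\log(1/\delta)$. They also showed that this saving disappears when a fixed fraction of a large search space is promised to be marked. It is the second situation that resembles property testing. We show that junta testing nevertheless admits the saving. For background on quantum property testing, see~\cite{MW}.

\subsection{Group testing}

The main subroutine of our tester solves a variant of the following problem.
\begin{quote}
{\bf Gapped group testing.} A set $Y\subseteq[n]$ is hidden. A test picks $S\subseteq[n]$ and learns whether $S$ meets $Y$. Decide whether $|Y|\le k$ or $|Y|\ge k+d$.
\end{quote}
Building on work of Belovs~\cite{Bel}, Ambainis, Belovs, Regev and de~Wolf~\cite{ABRW} showed that $\Theta(\sqrt{1+k/d})$ quantum tests are necessary and sufficient. In our application, $Y$ is the union of a list of sets $T_1,\dots,T_m$, and one test is a search through the list, costing $O(\sqrt m)$ queries. We use three ingredients to reach error $2^{-L}$ at only $O(\sqrt L)$ times the bounded-error cost.

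\paragraph{Shared queries.} We run $O(L)$ copies of the group tester in lockstep. They are independent once the list is fixed. All their tests in one round can be answered together with $O(\sqrt{mL})$ queries, because each entry that the search finds settles at least one test.

\paragraph{Layers.} The last few elements of $Y$ may appear very late in the list, as in the coupon collector problem. Searching the whole list in every round would lose a logarithmic factor. We therefore consult short prefixes often and long prefixes rarely.

\paragraph{Composition that preserves small error.} Each round is implemented with error $2^{-\Omega(L)}$, but there may be far more than $2^L$ rounds. We show that these errors can be kept from accumulating at a constant-factor cost. The proof uses the purifiers of Belovs, Jeffery and Yolcu~\cite{BJY}, scheduled so that the final error stays exponentially small.

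\subsection{Junta testing}

A function $f\colon\cube\to\{\pm1\}$ is a \emph{$k$-junta} if at most $k$ of its variables are relevant, that is, can affect its value. It is \emph{$\eps$-far} from $k$-juntas if it differs from each of them on at least $\eps2^n$ inputs.
\begin{quote}
{\bf $k$-junta testing with error $\delta$.} Given oracle access to $f$, accept $k$-juntas and reject functions $\eps$-far from $k$-juntas, in each case with probability at least $1-\delta$.
\end{quote}

For constant $\eps$ and $\delta$, the classical complexity is $\Theta(k\log k)$~\cite{Bla,Sag}. At{\i}c{\i} and Servedio~\cite{AS} gave a quantum tester with $O(k/\eps)$ queries, and amplitude amplification improves this to $O(k/\sqrt\eps)$~\cite{MW}. The main theorem of Ambainis et al.~\cite{ABRW} is a tester with $O(\sqrt{k/\eps}\log k)$ queries, together with a time-efficient variant. For constant $\eps$, their lower bound $\Omega(k^{1/3})$ was raised to $\widetilde\Omega(\sqrt k)$ by Bun, Kothari and Thaler~\cite{BKT}. Very recently, Bao, Gao and Yao~\cite{BGY} settled the case $\delta=1/3$. For large $n$ the complexity is $\Theta(\sqrt{\kappa/\eps})$, where
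\begin{equation}\label{eq:kappa}
\kappa=\log(2+\eps2^k).
\end{equation}
Note that $\kappa=\Theta(k)$ when $\eps\ge2^{-k/2}$. Kayal, Magniez, Sen and Szab\'o~\cite{KMSS} also proved the lower bound $\Omega(\sqrt k)$ for constant $\eps$.

For error $\delta=2^{-L}$ and $\eps\ge2^{-k/2}$, the best upper bound we can extract from these works is
\begin{equation}\label{eq:old}
O\bigl(\min\{L\sqrt k,\;k+L\}\big/\sqrt\eps\bigr).
\end{equation}
The first term repeats the tester of~\cite{BGY}, and the second amplifies that of~\cite{AS}. Our result is the following.

\medskip\noindent
{\b\bfseries Main theorem.} {\it Let $k\ge1$, $0<\eps\le1/32$ and $0<\delta\le1/3$. For all sufficiently large $n$, the quantum query complexity of $k$-junta testing with error $\delta$ is
\[
\Theta\left(\sqrt{\frac{\kappa\log(1/\delta)}{\eps}}+\frac{\log(1/\delta)}{\sqrt\eps}\right).
\]
The upper bound holds for every $n$ and every $0<\eps<1$.}
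\medskip

This is asymptotically better than~\eqref{eq:old} whenever $L=\omega(1)$ and $L=o(k)$. For constant $\eps$ and $\delta=2^{-\sqrt k}$, it lowers the cost from $k$ to $k^{3/4}$. For constant $\delta$ it recovers the bound of~\cite{BGY} by a different algorithm, and we do not claim that case as new. Our result concerns queries only. It does not improve the time bound $\widetilde O(n\sqrt{k/\eps})$ of~\cite{ABRW}.

The tester works as follows. Fix a list of independent Fourier samples of $f$, and let $U(m)$ be the union of the first $m$ of them. If $f$ is a $k$-junta, then $|U(m)|\le k$. If $f$ is far, let $k+\Delta$ be the least number of variables that carry all but $\eps/2$ of its Fourier weight. Suppose for this outline that $L\le\Delta\le k$. Two things then happen with overwhelming probability.
\begin{enumerate}
\item The size of $U(m)$ grows at rate $\Omega(\eps)$ until it reaches $k+\Delta$.
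\item The deficit $k-|U(m)|$ is at most $O(k)\cdot\ee^{-\Omega(\eps m/\Delta)}$.
\end{enumerate}
So, apart from a thin tail, $k+\Delta$ variables arrive within $O(\Delta/\eps)$ samples. Group testing with gap $\Delta$ then costs about $\sqrt{k/\Delta}\cdot\sqrt{\Delta L/\eps}=\sqrt{kL/\eps}$. The difficulty is that $\Delta$ is unknown. Ambainis et al.\ try all scales, and Bao et al.\ choose one by estimating a minimum influence. We instead track the deficit as $m$ doubles. A large deficit is cheap to estimate, so the costs of this scan form a geometric series.

Several ideas are taken from~\cite{BGY}: the formulation as union size testing, the isoperimetric recovery of variables for tiny $\eps$, and the parity-address functions in the lower bound. Their gap test also charges different variables differently, as our layers do. Xiong~\cite{Xio} has combined lists of samples with the group testing weights of~\cite{ABRW} in an algorithm for independence testing.

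\subsection{Remarks on organization}

Section~\ref{sec:group} treats layered group testing. Section~\ref{sec:junta} contains the tester, which is optimal for $\eps\ge2^{-k/2}$, and Section~\ref{sec:tiny} handles smaller $\eps$. The lower bounds in Section~\ref{sec:lower} can be read independently. The composition result is proved in Appendix~\ref{app}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\log$ is the binary logarithm. We use the Chernoff bound in the following form. If the number of successes in independent trials has mean at least $M$, then it is at most $(1-\gamma)M$ with probability at most $\ee^{-\gamma^2M/2}$. By coupling, this also applies to adaptive trials whose conditional success probabilities have fixed lower bounds.

\subsection{Quantum algorithms}

We work in the standard query model, with controlled queries allowed.

\begin{lem}[\cite{BHMT}]\label{lem:aa}
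Suppose a quantum procedure gives a marked outcome with probability $a$, and let $0<p\le1$. Each of the following takes $O(1/\sqrt p)$ uses of the procedure and its inverse.
\begin{itemize}\itemsep0pt
\item[(a)] If $a\ge p$, finding a marked outcome with probability at least $1/2$. Conditioned on success, it is distributed as the original outcome conditioned on being marked.
\item[(b)] If $a=p$, finding a marked outcome with certainty.
\item[(c)] Distinguishing $a\le p/2$ from $a\ge p$ with bounded error.
\end{itemize}
\end{lem}

The next proposition is proved in Appendix~\ref{app}. Its point is that the error does not depend on $R$.

\begin{prp}\label{prp:compose}
Let $\cA$ alternate input-independent unitaries with phase oracles $\ket z\mapsto(-1)^{F_r(z)}\ket z$ for $r=1,\dots,R$, where the Boolean functions $F_r$ depend on the input. Suppose that, for each $z$, the bit $F_r(z)$ can be computed with error at most $\eta\le1/4$ using $c_r\ge1$ input queries. Then the output distribution of $\cA$ can be reproduced within total variation distance $3\sqrt\eta$ using $O(\sum_rc_r)$ input queries.
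\end{prp}

\subsection{Adversary bound}

We need one feasible solution to the dual adversary bound, namely the one for gapped group testing.

\begin{lem}[{\cite[Section 3.2]{ABRW}}]\label{lem:adv}
Let $k,d\ge1$ and $n\ge k+d$. There are a number $W=O(\sqrt{1+k/d})$ and reals $\alpha_S,\beta_S$ for $S\subseteq[n]$, depending only on $|S|$, such that for all $A,B\subseteq[n]$ with $|A|=k$ and $|B|=k+d$,
\[
\sum_{S\cap A=\emptyset,\ |S\cap B|=1}\alpha_S\beta_S=1,\qquad
\sum_{S\cap A=\emptyset}\alpha_S^2\le W,\qquad
\sum_{|S\cap B|=1}\beta_S^2\le W.
\]
\end{lem}

By symmetry, for each $i\in B$ the sets with $S\cap B=\{i\}$ contribute at most $W/(k+d)$ to the last sum. The assumption $n\ge k+d$ can always be met by adding dummy elements.

\subsection{Fourier analysis}

A \emph{sampler} for a distribution $\mu$ on subsets of $[n]$ is a unitary $V$ with $V\ket0=\sum_T\ket T\ket{\gamma_T}$ and $\|\gamma_T\|^2=\mu(T)$. For $A\subseteq[n]$, put
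\[
\rho(A)=\Pr_{T\sim\mu}[T\not\subseteq A].
\]

\begin{defn}[Union size testing~\cite{BGY}]
A distribution $\mu$ is \emph{positive} if $\rho(A)=0$ for some $A$ with $|A|\le k$. It is \emph{negative} if $\rho(A)\ge\eps$ for all such $A$. Given $V$ and $V^{-1}$, the task is to accept positive distributions and reject negative ones.
\end{defn}

One query to $f$ between two layers of Hadamard gates is a sampler for $\mu(T)=\widehat f(T)^2$. Its samples contain only relevant variables, so a $k$-junta gives a positive distribution. Here $\rho(A)$ is the influence of $[n]\setminus A$. It equals $2\Pr[f(x)\ne f(y)]$ for uniform $x,y$ that agree on $A$.

\begin{lem}[\cite{AS}; see {\cite[Section 2.4]{ABRW}}]\label{lem:far}
If $f$ is $\eps$-far from $k$-juntas, then $\mu(T)=\widehat f(T)^2$ is negative.
\end{lem}

We will not use the sampler directly in Section~\ref{sec:junta}, but through a classical list. This is the lazy sampling technique; see~\cite{CMSZ}.

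\begin{lem}\label{lem:list}
A quantum algorithm making $q$ queries to a list $T_1,\dots,T_M$ of independent samples from $\mu$ can be simulated exactly with $2q$ uses of $V$ and $V^{-1}$.
\end{lem}

\begin{proof}
Keep $M$ registers, initially $\ket0$. On query $j$, swap register $j$ into a fixed location, apply $V$, add the sample to the answer register modulo~2, apply $V^{-1}$, and swap back. This equals the operation that reads the $j$th register, conjugated by $V^{\otimes M}$. The conjugations cancel between queries. So the run is equivalent to one that prepares $(V\ket0)^{\otimes M}$ and afterwards only reads the samples. Measuring the samples at the start does not change its output distribution.
\end{proof}

For a list, we write $U(m)=T_1\cup\dots\cup T_m$.

\section{Layered version of group testing}\label{sec:group}

\begin{defn}\label{def:layer}
In \emph{layered group testing} with parameters $k,d\ge1$, there are hidden sets $Y_0\subseteq\dots\subseteq Y_J\subseteq[n]$. The instance is \emph{small} if $|Y_J|\le k$. It is \emph{large} if some $B\subseteq Y_J$ has $|B|=k+d$ and
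\begin{equation}\label{eq:tail}
|B\setminus Y_{j-1}|\le9k\cdot16^{-j}\qquad\text{for }1\le j\le J.
\end{equation}
The task is to distinguish these two cases. A \emph{test of layer $j$} multiplies $\ket S$ by $-1$ if $S$ meets $Y_j$, and fixes it otherwise.
\end{defn}

For $J=0$ this is gapped group testing. The aim of this section is to prove the following.

\begin{thm}\label{thm:layer}
Suppose $Y_j=U(\ell_j)$ for a fixed list and known lengths $1\le\ell_0\le\dots\le\ell_J$. For every integer $L\ge1$, layered group testing can be solved with error at most $2^{-L}$ using
\[
O\Bigl(\sum_{j=0}^J\bigl(1+2^{-j}\sqrt{1+k/d}\bigr)\sqrt{\ell_jL}\Bigr)
\]
queries to the list.
\end{thm}

\subsection{Bounded error}

We first count tests. Calling different oracles at different rates in this way is a technique from~\cite{BJY}.

\begin{prp}\label{prp:layer}
Layered group testing can be solved with error at most $1/10$ using $O(1+2^{-j}\sqrt{1+k/d})$ tests of layer $j$, for each $j$. The order of the layers tested is fixed in advance.
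\end{prp}

\begin{proof}
Let $\cL_j$ have the orthonormal basis $\ket{S,j}$, $S\subseteq[n]$. Let $O_j$ be the test of layer $j$ acting on $\cL_j$, and let $O=\bigoplus_jO_j$. With the weights of Lemma~\ref{lem:adv}, define for each $k$-set $A$
\[
v_A=\sum_{j=0}^J2^{-j}\sum_{S\cap A=\emptyset}\alpha_S\ket{S,j}.
\]
Add a basis vector $\ket*$, and let $\mathsf R$ be the reflection about the span of all vectors $\ket*+v_A$. It does not depend on the instance.

For a small instance, take a $k$-set $A\supseteq Y_J$ and put $v=v_A$. Then $Ov=v$, and $\mathsf R$ fixes $\ket*+v$. For a large instance, let $j(i)$ be the first layer containing $i\in B$, and put
\[
v=\sum_{i\in B}2^{j(i)}\sum_{S\cap B=\{i\}}\beta_S\ket{S,j(i)}.
\]
Then $Ov=-v$, and $\langle v_A,v\rangle=1$ for every $A$. Hence $\ket*-v$ is orthogonal to every $\ket*+v_A$, and $\mathsf R$ negates it. In both cases
\begin{equation}\label{eq:trans}
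\mathsf R(\ket*+Ov)=\sigma\ket*+v,
\end{equation}
where $\sigma=1$ for a small instance and $\sigma=-1$ for a large one. Moreover, the component $v_j$ of $v$ in $\cL_j$ satisfies $\|v_j\|^2\le9\cdot4^{-j}W$. For a large instance and $j\ge1$, this follows from~\eqref{eq:tail} and the remark after Lemma~\ref{lem:adv}. The other cases are immediate.

Let $K=\lceil360W\rceil$. The algorithm acts on the direct sum of $K$ basis vectors $\ket{*_0},\dots,\ket{*_{K-1}}$ and, for each $j$, of $2^j$ copies $\cL_{j,0},\dots,\cL_{j,2^j-1}$ of $\cL_j$. In step $a=0,\dots,K-1$ it does the following.
\begin{enumerate}\itemsep0pt
\item For each $j$ with $2^j\mid a$, apply $O_j$ to all copies of $\cL_j$. This is one test of layer $j$.
\item Apply $\mathsf R$ to $\bC\ket{*_a}\oplus\bigoplus_j\cL_{j,\,a\bmod2^j}$.
\end{enumerate}
Thus layer $j$ is tested $\lceil K/2^j\rceil$ times.

Let $\xi=K^{-1/2}\sum_a\ket{*_a}$, and let $\upsilon$ consist of $v_j/\sqrt K$ in every copy of every $\cL_j$. Then
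\[
\|\upsilon\|^2\le\sum_j2^j\cdot9\cdot4^{-j}W/K\le18W/K.
\]
Consider the run on $\xi+\upsilon$. Between consecutive tests of layer $j$, each copy of $\cL_j$ is used exactly once. By induction and~\eqref{eq:trans}, it holds $O_jv_j/\sqrt K$ before this use and $v_j/\sqrt K$ after it, while step $a$ multiplies $\ket{*_a}$ by $\sigma$. The final vector is therefore $\sigma\xi+\upsilon'$ with $\|\upsilon'\|=\|\upsilon\|$. By unitarity, the run on $\xi$ alone ends within $2\|\upsilon\|$ of $\sigma\xi$.

Finally, start in $(\ket\bot+\xi)/\sqrt2$, where $\ket\bot$ is a new vector that is left untouched. Measuring the relative sign of $\ket\bot$ and $\xi$ gives $\sigma$ with error at most $2\|\upsilon\|^2\le1/10$.
\end{proof}

\subsection{Small error}

The next lemma adapts the small-error search of~\cite{BCWZ,GW} to a set of marked positions that shrinks as the search proceeds.

\begin{lem}\label{lem:search}
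Let $\cS$ be a known indexed family of subsets of $[n]$, and let $m,r\ge1$. With $O(\sqrt{mr})$ list queries one can find a subfamily $\cF$, all of whose members meet $U(m)$, with the following property. Except with probability $2^{-r}$, either $\cF$ contains all members that meet $U(m)$, or $|\cF|\ge r$.
\end{lem}

\begin{proof}
If $r\ge m$, read the whole prefix. Otherwise start with $\cF=\emptyset$. Call a position $i\le m$ \emph{new} if $T_i$ meets a member of $\cS$ outside $\cF$. Whenever we find a new position, we add to $\cF$ all members that it meets. A position that stops being new never becomes new again.

First run $8r$ searches for a new position, using Lemma~\ref{lem:aa}(a) with $p=r/m$. Suppose that afterwards $|\cF|<r$ and at least $r$ positions are still new. Then each search had success probability at least $1/2$, yet fewer than $r$ succeeded. This has probability at most $\ee^{-9r/8}\le2^{-r}$.

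Next, for $h=r-1,\dots,1$, search using Lemma~\ref{lem:aa}(b) with $p=h/m$. If at most $h$ positions are new before this search, then at most $h-1$ are new after it. So if fewer than $r$ were new after the first stage, none is new at the end. The total cost is $O(r\sqrt{m/r}+\sum_{h<r}\sqrt{m/h})=O(\sqrt{mr})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
Run $N$ copies of the algorithm of Proposition~\ref{prp:layer} in lockstep and take the majority. With exact tests the copies are independent, so the error is $\ee^{-\Omega(N)}$.

A simultaneous test of layer $j$ is a phase oracle. It computes the parity of the number of sets among $S_1,\dots,S_N$ that meet $U(\ell_j)$, where an idle copy has $S_i=\emptyset$. By Lemma~\ref{lem:search} with $r=N$, this parity can be computed with error $2^{-N}$ using $O(\sqrt{\ell_jN})$ queries. Proposition~\ref{prp:compose} now gives total error $\ee^{-\Omega(N)}+3\cdot2^{-N/2}$. Take $N$ to be a large enough constant multiple of $L$.
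\end{proof}

\section{Quantum algorithm for junta testing}\label{sec:junta}

In this section we prove the following theorem. By Lemma~\ref{lem:far}, it gives the upper bound of the main theorem for $\eps\ge2^{-k/2}$.

\begin{thm}\label{thm:union}
Let $k\ge1$, $0<\eps<1$ and $0<\delta\le1/3$. Union size testing, and hence $k$-junta testing, can be solved with error at most $\delta$ using
\[
O\Bigl(\sqrt{k\log(1/\delta)/\eps}+\log(1/\delta)/\sqrt\eps\Bigr)
\]
queries.
\end{thm}

By Lemma~\ref{lem:list}, we may query a list of independent samples. Put $L=\lceil\log(1/\delta)\rceil+2\ge4$. We start with the simple tester that collects variables.

\begin{lem}\label{lem:simple}
There is a tester with $O((k+L)/\sqrt\eps)$ queries that always accepts positive distributions, and rejects negative ones with probability at least $1-\delta$.
\end{lem}

\begin{proof}
Let $m=\lceil8/\eps\rceil(k+L)$. Apply Lemma~\ref{lem:search} to the family of all singletons with $r=k+L$, and reject if more than $k$ elements are found. For a negative distribution, each sample enlarges the union with probability at least $\eps$ as long as the union has at most $k$ elements. By the Chernoff bound, $|U(m)|>k$ except with probability $2^{-L}$. The search fails with probability at most $2^{-L}$.
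\end{proof}

Let $g_0$ be the least power of two that is at least $L$. Lemma~\ref{lem:simple} proves the theorem if $k<8g_0$, so assume $k\ge8g_0$. For $t\ge0$ define
\[
g_t=2^tg_0,\qquad m_t=\lceil8/\eps\rceil g_t,\qquad U_t=U(m_t),\qquad D_t=k-|U_t|.
\]
The \emph{deficits} $D_t$ are non-increasing and may be negative.

\begin{alg}[Union size tester]\label{alg}\leavevmode
\begin{enumerate}
\item \emph{Scan.} Let $t=0$, and let $x$ be the power of two in $[k/8,k/4)$. While $x>g_t$, write $x=2^ig_t$ and apply Theorem~\ref{thm:layer} to the single layer $U_t$, with parameters $k-4x$ and $2x$ and error $2^{-L-i}$.
\begin{itemize}\itemsep0pt
\item If the answer is ``large'', halve $x$.
\item If the answer is ``small'', record $x_t=x$ and increase $t$ by one.
\end{itemize}
When the loop ends, put $\tau=t$ and $x_\tau=x$.
\item \emph{Choose the scale.} Let $s\ge0$ be the least integer with $x_t\le16^{s-t}k$ for all $t\le\tau$. Put $J=\tau-s$, and $Y_j=U_{s+4+j}$ for $0\le j\le J$.
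\item If $s\ge1$, apply Theorem~\ref{thm:layer} to $Y_0,\dots,Y_J$, with parameters $k$ and $d=g_s/4$ and error $2^{-L}$. Reject if and only if the answer is ``large''.
\item If $s=0$, let $X=\emptyset$. For $j=0,\dots,J$, apply Lemma~\ref{lem:search} with $m=m_{j+4}$ and $r_j=\lceil9k\cdot16^{-j}\rceil$ to the singletons outside $X$, and add the elements found to $X$. Reject if and only if $|X|>k$.
\end{enumerate}
\end{alg}

Each iteration of the scan lowers $i$ by exactly one. Whatever the answers are, we thus have
\begin{equation}\label{eq:mono}
k>x_0\ge x_1\ge\dots\ge x_\tau=g_\tau .
\end{equation}
In particular $s\le\tau$, and the algorithm touches only the first $O(k/\eps)$ list entries.

\begin{lem}\label{lem:cost}
Algorithm~\ref{alg} makes $O(\sqrt{kL/\eps})$ queries. It accepts a positive distribution with probability at least $1-2^{-L}$.
\end{lem}

\begin{proof}
The iteration of the scan with $x=2^ig_t$ costs
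\[
O\bigl(\sqrt{k/x}\cdot\sqrt{m_t(L+i)}\bigr)=O\bigl(\sqrt{2^{-i}(L+i)k/\eps}\bigr).
\]
Each $i\ge1$ occurs at most once, so the scan costs $O(\sqrt{kL/\eps})$.

In Step~3, layer $j$ is a prefix of length $O(2^jd/\eps)$, and $2^Jd\le g_\tau\le k$. The cost is therefore
\[
O\Bigl(\sum_{j=0}^J\bigl(1+2^{-j}\sqrt{k/d}\bigr)\sqrt{2^jdL/\eps}\Bigr)=O\bigl(\sqrt{kL/\eps}\bigr).
\]
In Step~4 we have $s=0$, so $16^{-j}k\ge x_\tau\ge g_0$ for all $j\le J$. The cost is $O(\sum_j\sqrt{(2^jL/\eps)\cdot16^{-j}k})=O(\sqrt{kL/\eps})$.

For a positive distribution, the whole list has a union of size at most $k$. So Step~4 never rejects and the instance in Step~3 is small, regardless of the outcome of the scan.
\end{proof}

Now fix a negative distribution. Let $k+\Delta$ be the least size of a set $C$ with $\rho(C)\le\eps/2$. Such a set exists because $\rho([n])=0$, and negativity gives $\Delta\ge1$. The next lemma is the only place where the randomness of the list matters.

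\begin{lem}\label{lem:growth}
Except with probability $2^{-L}$ over the list, the following hold for all $t\ge0$:
\begin{align}
|U_{t+1}|&\ge\min\{k+\Delta,\ |U_t|+g_t\},\label{eq:grow}\\
D_t&\le\ee(k+\Delta)\,\ee^{-2g_t/\Delta}.\label{eq:decay}
\end{align}
\end{lem}

\begin{proof}
While the union has fewer than $k+\Delta$ elements, each sample enlarges it with probability at least $\eps/2$. There are $m_t$ samples between $U_t$ and $U_{t+1}$, and $\eps m_t/2\ge4g_t$. By the Chernoff bound, \eqref{eq:grow} fails with probability at most $\ee^{-g_t}$.

For~\eqref{eq:decay}, fix $C$ of size $k+\Delta$ with $\rho(C)\le\eps/2$. If $Z\subseteq C$ has size $\Delta$, then
\[
\eps\le\rho(C\setminus Z)\le\rho(C)+\Pr[T\cap Z\ne\emptyset].
\]
So a sample meets $Z$ with probability at least $\eps/2$, and $U_t$ misses $Z$ with probability at most $\ee^{-4g_t}$. Let $y=|C\setminus U_t|$. Then $\binom y\Delta$ counts the missed sets $Z$. By Markov's inequality,
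\[
\binom y\Delta\le\binom{k+\Delta}\Delta\ee^{-2g_t}
\]
except with probability $\ee^{-2g_t}$. If $D_t<0$, there is nothing to prove. Otherwise $y\ge\Delta+D_t\ge\Delta$. The bounds $(a/b)^b\le\binom ab\le(\ee a/b)^b$ then give $y\le\ee(k+\Delta)\ee^{-2g_t/\Delta}$, which implies~\eqref{eq:decay}.

Finally, $\sum_t(\ee^{-g_t}+\ee^{-2g_t})\le2^{-g_0}\le2^{-L}$, since $g_0\ge4$.
\end{proof}

\begin{lem}\label{lem:scan}
For every list, except with probability $2^{-L}$ the scan ends with
\begin{equation}\label{eq:scan}
D_t\le8x_t\quad\text{for }t\le\tau,\qquad\text{and}\qquad D_t>2x_t\quad\text{for }t<\tau .
\end{equation}
\end{lem}

\begin{proof}
The instance tested is small if $D_t\ge4x$ and large if $D_t\le2x$. Except with probability $\sum_{i\ge1}2^{-L-i}=2^{-L}$, no test errs on an instance of either kind. Then the answer ``large'' implies $D_t<4x$, and the answer ``small'' implies $D_t>2x$. The inequality $D_t\le8x$ holds at the start and is preserved by both kinds of step.
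\end{proof}

We next show that the scale chosen in Step~2 is usable. Put $d=g_s/4$ if $s\ge1$, and $d=1$ if $s=0$.

\begin{lem}\label{lem:scale}
If \eqref{eq:grow}, \eqref{eq:decay} and~\eqref{eq:scan} hold, then $Y_0,\dots,Y_J$ is a large instance for the parameters $k$ and $d$.
\end{lem}

\begin{proof}
We first prove $d\le\Delta$. This is clear if $s=0$, and also if $\Delta\ge k$, since $d\le g_\tau\le k$. So let $s\ge1$ and $\Delta<k$. By minimality of $s$, some $t\le\tau$ has $x_t>16^{s-1-t}k$. Since $x_t<k$, we have $t\ge s\ge1$. By \eqref{eq:mono}, \eqref{eq:scan} and~\eqref{eq:decay},
\[
2\cdot16^{s-1-t}k<2x_t\le2x_{t-1}<D_{t-1}\le2\ee k\,\ee^{-g_t/\Delta}.
\]
Write $j=t-s\ge0$ and take logarithms. This gives
\[
g_s/\Delta<2^{-j}\bigl(1+(j+1)\ln16\bigr)<4,
\]
so $d\le\Delta$.

Next, $|U_\tau|\ge k-8g_\tau$ by~\eqref{eq:scan}. Four applications of~\eqref{eq:grow} yield
\[
|Y_J|=|U_{\tau+4}|\ge\min\{k+\Delta,\ k+7g_\tau\}\ge k+d.
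\]
Let $B\subseteq Y_J$ consist of the first $k+d$ elements to appear in the list, with ties broken arbitrarily. For $t\le\tau$ we have $d\le g_\tau\le x_t$, and so
\[
|B\setminus U_t|=\max\{0,D_t+d\}\le9x_t\le9k\cdot16^{s-t}.
\]
For $1\le j\le J$, the set $Y_{j-1}$ contains $U_{s+j}$. Taking $t=s+j$ gives~\eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
By Lemma~\ref{lem:cost}, only negative distributions remain. The conclusion of Lemma~\ref{lem:scale} holds except with probability $2\cdot2^{-L}$. Assume it does. If $s\ge1$, Step~3 rejects except with probability $2^{-L}$.

If $s=0$, the numbers $r_j$ are distinct integers, each at least $9g_0$. So all searches in Step~4 succeed except with probability $\sum_j2^{-r_j}\le2^{-L}$. We claim that after round $j$, either $X=Y_j$ or $|X|>k$. Indeed, suppose $|X|\le k$ before that round. Then $k+1-|X|\le r_j$. This is trivial for $j=0$, and for $j\ge1$ it follows from $X=Y_{j-1}$ and~\eqref{eq:tail}. The search either finds all of $Y_j\setminus X$ or finds at least $r_j$ new elements, which proves the claim. Since $|Y_J|>k$, the algorithm rejects.

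The total error is at most $3\cdot2^{-L}\le\delta$.
\end{proof}

Testing whether a unitary acts on at most $k$ qubits reduces to union size testing with threshold $\Theta(\eps^2)$, given the unitary and its inverse~\cite{CNY,BGY}. Theorem~\ref{thm:union} therefore solves that problem with $O\bigl((\sqrt{k\log(1/\delta)}+\log(1/\delta))/\eps\bigr)$ queries.

\section{Exponentially small distance}\label{sec:tiny}

We now complete the upper bound of the main theorem. Recall $\kappa$ from~\eqref{eq:kappa}.

\begin{thm}\label{thm:tiny}
For $\eps\le2^{-k/2}$, there is a $k$-junta tester with error at most $\delta$ that makes $O\bigl(\sqrt{\kappa\log(1/\delta)/\eps}+\log(1/\delta)/\sqrt\eps\bigr)$ queries.
\end{thm}

We use the partial recovery idea of Bao, Gao and Yao~\cite{BGY}. The recovery will be repeated $O(\log(1/\delta))$ times, so we need one run to cost only $O(1/\sqrt\eps)$. We include a proof of this version.

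\begin{lem}\label{lem:recover}
For $\eps\le2^{-k/2}$, there is a procedure with $O(1/\sqrt\eps)$ queries that outputs a set $X$ of relevant variables of $f$. If $f$ is a $k$-junta, then with probability at least $1/2$, either $\rho(X)\le\eps/2$ or at most $10\kappa$ relevant variables lie outside $X$.
\end{lem}

\begin{proof}
Start with $X=\emptyset$. An \emph{attempt at precision $\theta$} does the following.
\begin{enumerate}\itemsep0pt
\item Use Lemma~\ref{lem:aa}(a) with $p=\theta/2$ to look for a uniform pair $x,y$ that agrees on $X$ and has $f(x)\ne f(y)$. If none is found, stop.
\item Form a path from $x$ to $y$ with $50k^2$ steps, flipping each differing coordinate at an independent uniform step.
\item At each point of the path, take $40k^2$ random subcubes through the point, freeing each variable with probability $1/(2k)$. Take a Fourier sample of $f$ restricted to each subcube, and add all variables found to $X$.
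\end{enumerate}
This costs $O(1/\sqrt\theta+k^4)$ queries and adds only relevant variables.

Let $f$ be a $k$-junta, and let $\rho$ be the value of $\rho(X)$ before the attempt. Call the attempt \emph{good} if it enlarges $X$ and leaves at most $2\log(2^k\rho)$ relevant variables outside $X$. We claim that if $\rho\ge\theta$, the attempt is good with probability at least $1/5$.

A pair is found with probability at least $1/2$. Say that a variable is \emph{sensitive} at a point if flipping it changes $f$. A subcube frees a given sensitive variable and no other relevant variable with probability at least $1/(4k)$, and its Fourier sample is then that variable. So at any fixed point of the path, all sensitive variables are found except with probability $k\ee^{-10k}\le0.01$. Also, except with probability $0.01$, no step flips two relevant variables. In that case some point of the path has a sensitive variable outside $X$.

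For an assignment $u$ to $X$, view $f$ as a function of the remaining relevant variables. Let $Z_u$ be its smaller level set, of density $a_u\le1/2$. Then $\rho=\mathbb E_u[4a_u(1-a_u)]\ge2\,\mathbb E_u[a_u]$, which gives $|Z_u|\le2^k\rho$ for every $u$. Given $u$, one endpoint of the pair is uniform in $Z_u$. The number of remaining relevant variables that are not sensitive there is its degree in the subgraph of the cube induced by $Z_u$. By the edge-isoperimetric inequality~\cite{Har}, the average degree is at most $\log|Z_u|$. So this number is at most $2\log(2^k\rho)$ with probability at least $1/2$. Altogether, the attempt is good with probability at least $\frac12(\frac12-0.03)\ge\frac15$.

Now let $\theta_j=4^j\eps$ and $j_0=\lceil\kappa\rceil\le2\kappa$. For all $j\ge j_0$ with $\theta_j<1$, in decreasing order, make $200j$ attempts at precision $\theta_j$. Finish with $10$ attempts at precision $\eps/2$. Since $k\le2\log(1/\eps)$, the cost is
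\[
O\Bigl(\sum_{j\ge1}j2^{-j}/\sqrt\eps+k^4\log^2(1/\eps)\Bigr)=O(1/\sqrt\eps).
\]

Suppose $\rho(X)\le\theta_{j+1}$ when level $j$ begins, as is true for the first level. One good attempt leaves at most $2(\kappa+2j+2)\le10j$ relevant variables, and $10j$ further good attempts leave none. By the Chernoff bound, level $j$ ends with $\rho(X)\le\theta_j$ except with probability $\ee^{-11j}$. Hence $\rho(X)\le\theta_{j_0}$ before the last ten attempts, except with probability $0.01$. After them, except with probability $(4/5)^{10}$, either $\rho(X)\le\eps/2$ or one of them was good. A good one leaves at most $2(\kappa+2j_0)\le10\kappa$ relevant variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tiny}]
Let $X$ be the union of the outputs of $\lceil\log(3/\delta)\rceil$ independent runs of Lemma~\ref{lem:recover}. Reject if $|X|>k$. Otherwise put $k'=\min\{k-|X|,\lfloor10\kappa\rfloor\}$ and run two tests, each with error $\delta/3$.
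\begin{enumerate}\itemsep0pt
\item Using Lemma~\ref{lem:aa}(c) and a majority vote, accept if $\rho(X)\le\eps/2$ and reject if $\rho(X)\ge\eps$.
\item If $k'\ge1$, apply Theorem~\ref{thm:union} with parameter $k'$ to the distribution of $T\setminus X$.
\end{enumerate}
Accept if either test accepts. The query bound follows from $k'\le10\kappa$.

The conclusion of Lemma~\ref{lem:recover} is preserved when $X$ grows. So for a junta, one of the two tests has an accepting instance except with probability $\delta/3$. For a far function and $|X|\le k$, we have $\rho(X\cup A)\ge\eps$ whenever $|A|\le k'$. Both tests then have rejecting instances.
\end{proof}

\section{Quantum lower bounds for junta testing}\label{sec:lower}

Throughout this section $\eps\le1/32$. We may assume $\delta\le1/16$, since a constant number of repetitions achieves this. We use two standard facts. First, the acceptance probability of a $q$-query algorithm is a polynomial of degree at most $2q$ in the values of $f$~\cite{BBCMW}. Second, by the extremal property of Chebyshev polynomials~\cite{Riv}, a real polynomial $P$ of degree at most $\lambda$ satisfies
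\begin{equation}\label{eq:cheb}
|P(0)|\le\cosh(3\lambda\sqrt\eta)\max_{p\in[\eta,1]}|P(p)|\qquad\text{for }0<\eta\le1/4 .
\end{equation}
Here we used $\operatorname{arcosh}\frac{1+\eta}{1-\eta}=2\operatorname{artanh}\sqrt\eta\le3\sqrt\eta$.

The second term of the main theorem follows from the argument for small-error search~\cite{BCWZ}.

\begin{prp}\label{prp:lb}
If $\eps2^n\ge4(n+2^k+\log(1/\delta))$, then $k$-junta testing with error $\delta$ requires $\Omega(\log(1/\delta)/\sqrt\eps)$ queries.
\end{prp}

\begin{proof}
Let each value of $f$ be $-1$ independently with probability $p/2$, where $p\in[0,1]$. The average acceptance probability $P(p)$ has degree at most $2q$, and $P(0)\ge15/16$. For $p\ge4\eps$, the function $f$ is within distance $\eps$ of a fixed function with probability at most $\ee^{-\eps2^n/4}$. There are at most $2^{n+2^k}$ juntas, so $f$ is far except with probability $\delta$. Thus $0\le P\le2\delta$ on $[4\eps,1]$, and~\eqref{eq:cheb} gives $15/16\le2\delta\cosh(12q\sqrt\eps)$.
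\end{proof}

If $\kappa<1000$ or $\log(1/\delta)\ge\kappa$, this already matches the upper bound. The next theorem covers the remaining case and so completes the proof of the main theorem.

\begin{thm}\label{thm:lb}
Let $\kappa\ge1000$ and $n\ge2k$. Suppose a tester rejects $k$-juntas with probability at most $\delta\le1/16$, and rejects $\eps$-far functions with probability at least $2/3$. Then it makes
\[
\Omega\Bigl(\sqrt{\kappa\min\{\log(1/\delta),\kappa\}/\eps}\Bigr)
\]
queries.
\end{thm}

We place many independent copies of the parity-address construction of~\cite{BGY} side by side. We then show, in the spirit of direct product theorems for polynomials~\cite{She}, that small error forces the tester to pay for a constant fraction of the copies. The construction needs a standard moment-matching lemma; compare~\cite{WY}.

\begin{lem}\label{lem:moments}
Let $0<\eta\le1/4$ and $\lambda=\lfloor1/(2\sqrt\eta)\rfloor$. There are distributions $\nu_0,\nu_1$ on $[0,1]$ with equal moments up to order $\lambda$, such that $\nu_0(\{0\})\ge1/2$ and $\nu_1$ is supported on $[\eta,1]$.
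\end{lem}

\begin{proof}
By~\eqref{eq:cheb}, evaluation at $0$ has norm at most $\cosh(3/2)<3$ on polynomials of degree at most $\lambda$, with the maximum norm on $[\eta,1]$. By the Hahn--Banach and Riesz theorems, it is represented by a signed measure $\omega_+-\omega_-$ on $[\eta,1]$ of total variation at most $3$. The constant polynomial shows that the masses of $\omega_+$ and $\omega_-$ are $a$ and $a-1$, for some $1\le a\le2$. Let $\nu_1=\omega_+/a$, and let $\nu_0$ be $\omega_-/a$ plus an atom of mass $1/a$ at $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $h$ be the largest power of two not exceeding $\min\{\frac14\log(1/\delta),\kappa/400\}$. Put
\[
\ell=4\lfloor\kappa/(8h)\rfloor,\qquad N=h\ell,\qquad w=k-3N/4,\qquad\eta=32\eps/\ell .
\]
Then $\kappa/4\le N\le\kappa/2$, $\eta\le1/4$, $\eta\ell\le1$ and $w+N\le2k$. Also $\eps2^w=(2^\kappa-2)2^{-3N/4}\ge4N$.

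The functions have $w$ address variables $u$, and $N$ data variables $y_{b,j}$ with $b\in[h]$ and $j\in[\ell]$. The first $\log h$ bits of $u$ select a block $b(u)\in[h]$. Given $\sigma\in\{0,1\}^h$, draw independent $p_{b,j}\sim\nu_{\sigma_b}$ from Lemma~\ref{lem:moments}. Then draw independent bits $M_{u,j}$ with mean $p_{b(u),j}$, and define
\[
f(u,y)=(-1)^{|u|+\sum_jM_{u,j}\,y_{b(u),j}} .
\]
Let $P(\sigma)$ be the average probability that a $q$-query tester rejects this function. We establish three properties of $P$.

\emph{$P$ is small at low weight.} Let $|\sigma|\le h/4$. The data variable $y_{b,j}$ is irrelevant if $p_{b,j}=0$, and the expected number of non-zero $p_{b,j}$ is at most $5N/8$. By Hoeffding's inequality, this number is at most $3N/4$ except with probability $\ee^{-N/32}$. In that case $f$ is a $k$-junta. Hence $P(\sigma)\le\delta':=\delta+\ee^{-N/32}$.

\emph{$P$ is large at $\sigma=1^h$.} Let $g$ be any $k$-junta. Flipping an address bit multiplies $f(u,\cdot)$ by the negative of a character of $y$. So it changes $f$ on at least half of the inputs. If $g$ ignores an address bit, its distance from $f$ is therefore at least $1/4$.

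Otherwise, $g$ ignores a set $Z$ of at least $N/4$ data variables. Let $Z_b$ be the part of $Z$ in block $b$. Whenever $f(u,\cdot)$ depends on a variable of $Z$, it differs from $g(u,\cdot)$ on half of the inputs. Given the $p_{b,j}$, these events are independent for different $u$. Each has probability at least $1-(1-\eta)^{|Z_{b(u)}|}\ge\eta|Z_{b(u)}|/2$. The expected number of such $u$ is thus at least $2^w\eta\ell/8=4\eps2^w$. So there are at least $2\eps2^w$ of them, except with probability $\ee^{-\eps2^w/2}\le\ee^{-2N}$. By a union bound over the at most $2^N$ sets $Z$, the function $f$ is $\eps$-far with probability at least $3/4$. Hence $P(1^h)\ge1/2$.

\emph{$P$ has low degree.} The rejection probability is a linear combination of products of at most $2q$ values of $f$. The expectation of one such product is, up to sign,
\[
\prod_{b,j}\ \mathbb E_{p\sim\nu_{\sigma_b}}\bigl[(1-2p)^{e_{b,j}}\bigr],
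\]
where $e_{b,j}$ is at most the number of addresses from block $b$ that occur in the product. By Lemma~\ref{lem:moments}, this depends on $\sigma_b$ only if more than $\lambda$ addresses come from block $b$. So $P$ is a multilinear polynomial in $\sigma$ of degree at most $2q/(\lambda+1)$.

Suppose this degree were at most $h/4$. The coefficient of $\prod_{b\in I}\sigma_b$ is a signed sum of $2^{|I|}$ values of $P$ at points of weight at most $|I|$. By the first property, it has absolute value at most $2^{|I|}\delta'$. Summing over $I$ gives
\[
P(1^h)\le3^h\delta'\le(3/16)^h+\ee^{-\kappa/200}<1/2,
\]
contradicting the second property. Therefore
\[
q>h(\lambda+1)/8\ge h/(16\sqrt\eta)=\Omega\bigl(\sqrt{hN/\eps}\bigr).\qedhere
\]
\end{proof}

Theorem~\ref{thm:lb} needs small error only on juntas. Taking $\delta=2^{-k}$, and using Lemma~\ref{lem:simple} for the upper bound, we obtain the following.

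\begin{cor}
Let $k\ge2000$, $n\ge2k$ and $2^{-k/2}\le\eps\le1/32$. Among bounded-error quantum testers that accept every $k$-junta with certainty, the optimal query complexity is $\Theta(k/\sqrt\eps)$.
\end{cor}

\section{Conclusion and open problems}

We have determined the quantum query complexity of junta testing, up to a constant factor, jointly in $k$, $\eps$ and $\delta$. Three questions remain.
\begin{enumerate}
\item {\bf Time complexity.} Our simulation of the list keeps $O(k/\eps)$ registers and accesses them in superposition. Can the same query bound be achieved with $\widetilde O(n)$ gates per query?
\item {\bf Few variables.} Our lower bounds assume $n\ge2k$, and Proposition~\ref{prp:lb} also needs $2^n$ to be large compared with $\log(1/\delta)/\eps$. What is the complexity when $n$ is close to $k$?
\item {\bf Other testers.} Proposition~\ref{prp:compose} lets any batch of subroutine calls share queries without losing exponentially small error. For which other property testers does this beat the majority vote?
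\end{enumerate}

\appendix

\section{Proof of Proposition~\ref{prp:compose}}\label{app}

We first replace each phase oracle by a unitary that implements it exactly with the help of an auxiliary vector, called a catalyst. This is a purifier in the sense of~\cite{BJY,BJ}. We need its catalyst to have squared norm $O(\eta)$.

\begin{lem}\label{lem:purifier}
Let $\cH$ be the state space of $\cA$, and let $\Phi_r$ be its $r$th phase oracle. There is a unitary $S_r$ on a space $\cH\oplus\cL_r$, making $q_r=4c_r$ queries, with the following property. For every unit vector $\xi\in\cH$ there is $v\in\cL_r$ with
\[
S_r(\xi+v)=\Phi_r\xi+v\qquad\text{and}\qquad\|v\|^2\le2\eta .
\]
\end{lem}

\begin{proof}
Everything is controlled on $z$, so fix $z$ and let $\sigma=(-1)^{F_r(z)}$. Let $G$ run the algorithm for $F_r(z)$ coherently on a workspace $\cW$, apply the phase given by its output bit, and run the algorithm backwards. Thus $G$ is a reflection that makes $2c_r$ queries.

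Let $\Pi$ project onto the $\sigma$-eigenspace of $G$, and let $p=\|\Pi\ket0\|^2\ge1-\eta$. Then $\Pi\ket0/p=\ket0+w$ is a $\sigma$-eigenvector of $G$, where $w\perp\ket0$ and $\|w\|^2=1/p-1\le\eta/(1-\eta)$.

Let $\cW^\circ$ be the orthogonal complement of $\ket0$ in $\cW$. Put $\cN_j=(\cW^\circ)^{\otimes j}$, with $\cN_0=\bC$. We identify $\cN_j\oplus\cN_{j+1}$ with $\cN_j\otimes\cW$ and let $I\otimes G$ act on it. Then $w^{\otimes j}+w^{\otimes(j+1)}$ is a $\sigma$-eigenvector of this action.

On $\bigoplus_{j\ge0}\cN_j$, first apply this action to all pairs $(\cN_j,\cN_{j+1})$ with $j$ even. Then apply it to all pairs with $j$ odd, leaving $\cN_0$ fixed. Each of the two steps uses $G$ once. The first step multiplies $\sum_{j\ge0}w^{\otimes j}$ by $\sigma$, and the second multiplies the terms with $j\ge1$ by $\sigma$ again. Hence
\[
1+\sum_{j\ge1}w^{\otimes j}\ \longmapsto\ \sigma+\sum_{j\ge1}w^{\otimes j},
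\qquad
\Bigl\|\sum_{j\ge1}w^{\otimes j}\Bigr\|^2\le\frac{\eta}{1-2\eta}\le2\eta .
\]
Take $\cL_r=\cH\otimes\bigoplus_{j\ge1}\cN_j$ and extend linearly over $z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:compose}]
Let $\xi_0$ be the state of $\cA$ just before its first oracle call. Absorb into $S_r$ the input-independent unitary that follows the $r$th call, acting on $\cH$ only. If $\xi_r$ is the state of $\cA$ after that unitary, then
\[
S_r(\xi_{r-1}+v_r)=\xi_r+v_r\qquad\text{for some }v_r\in\cL_r\text{ with }\|v_r\|^2\le2\eta .
\]

Put $Q_r=q_1+\dots+q_r$ and $Q=Q_R$. The new algorithm acts on the direct sum of $Q$ copies $\cH_1,\dots,\cH_Q$ of $\cH$ and, for each $r$, of $q_r$ copies $\cL_{r,0},\dots,\cL_{r,q_r-1}$ of $\cL_r$. For every $a\in[Q]$ and $r\in[R]$, it applies $S_r$ to $\cH_a\oplus\cL_{r,\,a\bmod q_r}$. The $q_r$ queries of this operation are made in the time slots
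\[
a+Q_{r-1}+1,\ \dots,\ a+Q_r .
\]
Two operations that share a summand use disjoint time slots. Indeed, either they have the same $a$ and different $r$, or they have the same $r$ and their values of $a$ differ by at least $q_r$. So the operations running in any one slot act on orthogonal subspaces, and one controlled query serves all of them. In total the algorithm makes at most $2Q=8\sum_rc_r$ queries.

Let $\Xi_r$ consist of $\xi_r/\sqrt Q$ in every $\cH_a$. Let $\Upsilon$ consist of $v_r/\sqrt Q$ in every copy of every $\cL_r$. Then
\[
\|\Upsilon\|^2\le\sum_rq_r\cdot2\eta/Q=2\eta .
\]
On $\Xi_0+\Upsilon$, each operation advances one copy of $\xi_{r-1}$ to $\xi_r$ and restores the catalyst it used. The final vector is therefore $\Xi_R+\Upsilon$. By unitarity, the actual run, which starts in $\Xi_0$, ends within $2\|\Upsilon\|\le3\sqrt\eta$ of $\Xi_R$.

The vector $\Xi_R$ is the final state of $\cA$ tensored with a uniform superposition over $a$. So the final measurement of $\cA$ has the required distribution, within total variation distance $3\sqrt\eta$. The actual run reaches only finitely many of the spaces $\cN_j$, so it needs only finitely many qubits.
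\end{proof}

\end{document}
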